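\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
\newcommand{\Cx}{\mathcal C_x}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[An exact sequence for connected ideals of chordal graphs]{An exact sequence for connected ideals\\ of chordal graphs}
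\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connected ideals, chordal graphs, regularity, projective dimension, Betti numbers}
\subjclass[2020]{05E40, 13F55, 13D02}

\begin{abstract}
For $t\ge 2$, let $J_t(G)$ be the ideal generated by the connected $t$-element vertex sets of a graph $G$, that is, the Stanley-Reisner ideal of its $t$-independence complex. Das, Roy and Saha proved that every chordal graph $G$ satisfies
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\quad\text{and}\quad \pd(R/J_t(G))=\bight(J_t(G)),
\]
where $\nu_t(G)$ is the induced matching number of the associated hypergraph. We give a short, self-contained proof of both formulas. For a simplicial vertex $x$, the module $J_t(G)/J_t(G\setminus x)$ is a direct sum of cyclic modules attached to smaller graphs. This gives a recursion for the graded Betti numbers, and the formulas follow by comparing degrees.
\end{abstract}

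\maketitle

\section{Introduction}

A basic problem about square-free monomial ideals is to read the shape of the minimal free resolution from the combinatorics of the generators. For the edge ideal $I(G)$ of a chordal graph the answer is classical. The regularity of $R/I(G)$ is the induced matching number of $G$ \cite[Corollary 6.9]{HVT}, and its projective dimension is the big height of $I(G)$ (see \cite{FVT} and \cite[Corollary 3.33]{MV}).

For $t\ge2$, the \emph{$t$-connected ideal} $J_t(G)$ is generated by the products of $t$ vertices that induce a connected subgraph of $G$, so that $J_2(G)=I(G)$. It is the Stanley-Reisner ideal of the \emph{$t$-independence complex} $\Ind_t(G)$. Dao and Schweig \cite{DS} studied these ideals through domination parameters. For chordal $G$, Deshpande, Shukla and Singh \cite{DSS} showed that $\Ind_t(G)$ is contractible or a wedge of spheres up to homotopy, and Ananthnarayan, Javadekar and Maithani \cite{AJM} determined when $J_t(G)$ has a linear resolution. Das, Roy and Saha \cite[Theorems 3.6 and 4.5]{DRS} then extended both classical formulas to every $t$. The purpose of this article is to give a simpler proof of their two theorems.

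\begin{customthm}{\ref{thm:reg}}
If $G$ is chordal and $t\ge2$, then $\reg(R/J_t(G))=(t-1)\nu_t(G)$.
\end{customthm}

\begin{customthm}{\ref{thm:pd}}
If $G$ is chordal and $t\ge2$, then $\pd(R/J_t(G))=\bight(J_t(G))$.
\end{customthm}

The proof in \cite{DRS} fixes a simplicial vertex $x$ and removes the generators divisible by $x$ in ordered batches. Each batch is intersected with the remaining ideal, and each intersection is estimated through a further sequence of colon ideals. The projective dimension also needs a division into three cases. We keep the induction at a simplicial vertex and replace these steps by one exact sequence,
\[
0\to\bigoplus_{C}\frac{R}{\langle N_G(C)\rangle+J_t(G\setminus N_G[C])}(-t)\to \frac{R}{J_t(G\setminus x)}\to \frac{R}{J_t(G)}\to0,
\]
where $C$ runs over the connected $t$-element sets containing $x$. Exactness takes a few lines to check. The sequence determines all graded Betti numbers, so the regularity needs no separate lower bound. Apart from textbook homological algebra, we quote only Dirac's theorem that chordal graphs have simplicial vertices.

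The closest earlier argument is the proof of \cite[Theorem 5.1]{AJM}. There, assuming $\nu_t(G)\le1$, linear quotients are obtained by adjoining the generators divisible by $x$ to $J_t(G\setminus x)$ in any order. We use the same exchange of $x$ for a neighbor of $C$ (see also \cite[Theorem 4.3]{DS} and \cite[Lemma 3.2]{DRS}), and observe that it gives a direct sum decomposition with no assumption on $\nu_t(G)$. Our inequalities for $\nu_t$ and the big height have counterparts in \cite[Lemma 3.3, Proposition 4.2 and Lemma 4.4]{DRS}, and we prove them here. For $t=2$, a recursion for the Betti numbers is due to H\`a and Van Tuyl \cite{HVT}, and separating Tor modules by multidegree is familiar from Betti splittings \cite{FHVT}. Under Hochster's formula, our recursion corresponds to the wedge decomposition of $\Ind_t(G)$ in \cite{DSS}, although no topology is used below.

Section \ref{sec:prel} fixes notation. Section \ref{sec:reg} contains the exact sequence and the regularity formula, and Section \ref{sec:pd} treats the projective dimension. Section \ref{sec:rem} records two by-products, one of which answers a question from \cite{DRS} on the Gorenstein property.

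\section{Preliminaries}\label{sec:prel}

Throughout, $t\ge2$ is an integer, $G$ is a finite simple graph, $\K$ is any field, and $R$ is the polynomial ring over $\K$ whose variables are the vertices of $G$.

\subsection{Graphs and induced matchings:}
For $C\subseteq V(G)$, we write $G[C]$ and $G\setminus C$ for the subgraphs induced on $C$ and on its complement. The set $N_G(C)$ consists of the vertices outside $C$ that have a neighbor in $C$, and $N_G[C]=C\cup N_G(C)$. A vertex is \emph{simplicial} if its neighbors are pairwise adjacent. A graph is \emph{chordal} if all its induced cycles are triangles. This property passes to induced subgraphs, and every chordal graph with at least one vertex has a simplicial vertex \cite{Dirac}.

We call $C$ \emph{$t$-connected} if $|C|=t$ and $G[C]$ is connected. A \emph{$t$-induced matching} is a family of pairwise disjoint $t$-connected sets, no two of which are joined by an edge. The largest size of such a family is $\nu_t(G)$. These families are exactly the induced matchings of the hypergraph of $t$-connected sets, that is, the disjoint families whose union contains no further $t$-connected set. Indeed, an edge joining two members can be grown inside their union to a $t$-connected set meeting both. If there is no such edge, every connected subset of the union lies in one member.

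\subsection{The ideal $J_t(G)$ and its minimal primes:}
Put $\x_C=\prod_{v\in C}v$ and
\[
J_t(G)=\langle \x_C\mid C\subseteq V(G)\text{ is $t$-connected}\rangle .
\]
For an induced subgraph $H$ we regard $J_t(H)$ as an ideal of $R$. The unused variables affect neither Betti numbers nor heights.

A \emph{$t$-cover} of $G$ is a set $U\subseteq V(G)$ meeting every $t$-connected set. A vertex $u\in U$ is \emph{essential} if some $t$-connected set meets $U$ only in $u$. Such a vertex lies in every $t$-cover contained in $U$, and $U$ is minimal exactly when all its vertices are essential. The minimal primes of $J_t(G)$ are generated by the minimal $t$-covers. Hence the \emph{big height} $\bight(J_t(G))$, the largest height of a minimal prime, is the largest size of a minimal $t$-cover.

\subsection{Algebraic invariants:}
For a proper graded ideal $I\subset R$, we collect the Betti numbers $\beta_{i,j}(R/I)=\dim_\K\Tor_i^R(R/I,\K)_j$ in the polynomial
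\[
B(R/I)=\sum_{i,j}\beta_{i,j}(R/I)\,y^iz^{j-i}.
\]
Its degree in $y$ is the \emph{projective dimension} $\pd(R/I)$, and its degree in $z$ is the \emph{regularity} $\reg(R/I)$. We abbreviate $B(R/J_t(H))$ to $B_H$. Two standard facts will be used.

\begin{lemma}\label{lem:standard}
Let $I\subset R$ be a proper square-free monomial ideal.
\begin{enumerate}
\item[(i)] If the variable $w$ divides no minimal generator of $I$, then $B(R/(I+\langle w\rangle))=(1+y)B(R/I)$.
\item[(ii)] $\pd(R/I)\ge\bight(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), tensor the minimal resolution of $R/I$ with the Koszul complex on $w$. For (ii), localize that resolution at a minimal prime $\mathfrak p$ of $I$. The result resolves the residue field of the regular local ring $R_{\mathfrak p}$, so it has length at least $\hgt(\mathfrak p)$.
\end{proof}

\section{Regularity and Linear Resolutions}\label{sec:reg}

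In this section we establish the exact sequence and deduce the regularity formula.

\medskip
\noindent\textbf{Notation:} Let $x$ be a simplicial vertex of $G$, and let $\Cx$ be the possibly empty family of $t$-connected sets containing $x$. For $C\in\Cx$, put
\[
G_C=G\setminus N_G[C]\qquad\text{and}\qquad Q_C=\langle N_G(C)\rangle+J_t(G_C).
\]

\begin{lemma}\label{lem:exchange}
Let $C\in\Cx$.
\begin{enumerate}
\item[(i)] For every $w\in N_G(C)$, the set $(C\setminus\{x\})\cup\{w\}$ is $t$-connected.
\item[(ii)] Every $t$-connected set $A\ne C$ meets $N_G(C)$ or lies in $V(G_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $G[C\cup\{w\}]$ is connected. It stays connected when $x$ is deleted, because the neighbors of $x$ are pairwise adjacent and so a path through $x$ can skip $x$.

(ii) If $A$ misses $N_G(C)$, then no edge joins $A\cap C$ to the nonempty set $A\setminus C$. Since $G[A]$ is connected, $A\cap C=\emptyset$.
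\end{proof}

\begin{proposition}\label{prop:main}
Let $x$ be a simplicial vertex of a graph $G$. There is an exact sequence of graded modules
\[
0\longrightarrow\bigoplus_{C\in\Cx}(R/Q_C)(-t)\xrightarrow{\ \varphi\ }R/J_t(G\setminus x)\longrightarrow R/J_t(G)\longrightarrow0,
\]
where $\varphi((f_C)_C)=\sum_C f_C\x_C$. Moreover,
\begin{equation}\label{eq:betti}
B_G=B_{G\setminus x}+yz^{t-1}\sum_{C\in\Cx}(1+y)^{|N_G(C)|}\,B_{G_C}.
\end{equation}
\end{proposition}

\begin{proof}
Write $J=J_t(G)$ and $I=J_t(G\setminus x)$. We have $J_t(G_C)\subseteq I$, and Lemma \ref{lem:exchange}(i) gives $w\x_C\in I$ for $w\in N_G(C)$. Thus $\x_CQ_C\subseteq I$, so $\varphi$ is well defined. Its image is $J/I$.

Suppose that $\sum_C f_C\x_C\in I$, and fix $C\in\Cx$. By Lemma \ref{lem:exchange}(ii), the ideal $Q_C$ contains $\x_A$ for every $t$-connected set $A\neq C$. It therefore contains $I$ and all the other terms of the sum, and so $f_C\x_C\in Q_C$. The generators of $Q_C$ involve no variable of $C$, whence $f_C\in Q_C$. Thus $\varphi$ is injective and the sequence is exact.

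Now use the multigrading of $R$. The module $J/I$ is generated by monomials divisible by $x$, so every multidegree of $\Tor_i^R(J/I,\K)$ involves $x$. No multidegree of $\Tor_i^R(R/I,\K)$ does, since the generators of $I$ do not involve $x$. The inclusion $J/I\to R/I$ therefore induces zero on Tor, and the long exact sequence gives
\[
\beta_{i,j}(R/J)=\beta_{i,j}(R/I)+\sum_{C\in\Cx}\beta_{i-1,j-t}(R/Q_C).
\]
This is \eqref{eq:betti}, because $B(R/Q_C)=(1+y)^{|N_G(C)|}B_{G_C}$ by Lemma \ref{lem:standard}(i).
\end{proof}

\begin{example}
Let $P_n$ be the path on $n>t$ vertices and let $x$ be an endpoint. Then $\Cx$ has one member, which has one neighbor, so
\[
B_{P_n}=B_{P_{n-1}}+yz^{t-1}(1+y)B_{P_{n-t-1}}.
\]
The initial values are $B_{P_n}=1$ for $n<t$ and $B_{P_t}=1+yz^{t-1}$. For $t=3$ we obtain $B_{P_7}=1+(5y+4y^2)z^2+(y^2+y^3)z^4$. Thus $R/J_3(P_7)$ has regularity $4$ and projective dimension $3$.
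\end{example}

The summands in \eqref{eq:betti} are nonzero polynomials with nonnegative coefficients. In either variable, the degree of $B_G$ is therefore the largest degree of a summand.

\begin{theorem}\label{thm:reg}
If $G$ is chordal and $t\ge2$, then $\reg(R/J_t(G))=(t-1)\nu_t(G)$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no vertices, both sides are $0$. Otherwise choose a simplicial vertex $x$. Taking degrees in $z$ in \eqref{eq:betti} gives
\[
\reg(R/J_t(G))=\max\bigl\{\reg(R/J_t(G\setminus x)),\ \ t-1+\reg(R/J_t(G_C))\ \ (C\in\Cx)\bigr\}.
\]
The $t$-induced matchings of $G$ that avoid $x$ are those of $G\setminus x$. The others are exactly the families formed by some $C\in\Cx$ and a $t$-induced matching of $G_C$. Hence
\begin{equation}\label{eq:nu}
\nu_t(G)=\max\bigl\{\nu_t(G\setminus x),\ \ 1+\nu_t(G_C)\ \ (C\in\Cx)\bigr\}.
\end{equation}
The graphs $G\setminus x$ and $G_C$ are chordal and smaller than $G$, so by induction the first maximum is $t-1$ times the second.
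\end{proof}

A nonzero ideal $I$ generated in degree $t$ has a linear resolution precisely when $\reg(R/I)=t-1$. This recovers the following criterion from \cite{AJM,DRS}.

\begin{corollary}
For a chordal graph $G$ with $J_t(G)\ne0$, the resolution of $J_t(G)$ is linear exactly when $\nu_t(G)=1$.
\end{corollary}

\section{Projective Dimension and Cohen-Macaulayness}\label{sec:pd}

We now take degrees in $y$ and compare them with the sizes of minimal $t$-covers.

\begin{lemma}\label{lem:bight}
Let $x$ be a simplicial vertex of a graph $G$. Then
\begin{enumerate}
\item[(i)] $\bight(J_t(G))\ge\bight(J_t(G\setminus x))$;
\item[(ii)] $\bight(J_t(G))\ge 1+|N_G(C)|+\bight(J_t(G_C))$ for every $C\in\Cx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be a minimal $t$-cover of $G\setminus x$. Then $U\cup\{x\}$ is a $t$-cover of $G$ in which the vertices of $U$ are still essential. Any minimal $t$-cover of $G$ inside it contains $U$.

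(ii) Let $U$ be a minimal $t$-cover of $G_C$. By Lemma \ref{lem:exchange}(ii), the disjoint union $T=\{x\}\cup N_G(C)\cup U$ is a $t$-cover of $G$. The set $C$ meets $T$ only in $x$. For $w\in N_G(C)$, the $t$-connected set $(C\setminus\{x\})\cup\{w\}$ meets $T$ only in $w$. The vertices of $U$ remain essential because $T\cap V(G_C)=U$. Hence $T$ is minimal.
\end{proof}

\begin{theorem}\label{thm:pd}
If $G$ is chordal and $t\ge2$, then $\pd(R/J_t(G))=\bight(J_t(G))$.
\end{theorem}

\begin{proof}
We again use induction on $|V(G)|$, both sides being $0$ if $G$ has no vertices. Choose a simplicial vertex $x$. Taking degrees in $y$ in \eqref{eq:betti} gives
\[
\pd(R/J_t(G))=\max\bigl\{\pd(R/J_t(G\setminus x)),\ \ 1+|N_G(C)|+\pd(R/J_t(G_C))\ \ (C\in\Cx)\bigr\}.
\]
By induction and Lemma \ref{lem:bight}, every term on the right is at most $\bight(J_t(G))$. The opposite inequality is Lemma \ref{lem:standard}(ii).
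\end{proof}

By the Auslander-Buchsbaum formula, $R/J_t(G)$ is Cohen-Macaulay precisely when its projective dimension equals $\hgt(J_t(G))$. This recovers the remaining corollary of \cite{DRS}.

\begin{corollary}
For a chordal graph $G$, the ring $R/J_t(G)$ is Cohen-Macaulay exactly when $J_t(G)$ is unmixed.
\end{corollary}

\section{Concluding Remarks}\label{sec:rem}

The recursion \eqref{eq:betti} does not mention $\K$. For chordal $G$, all graded Betti numbers of $J_t(G)$ are therefore independent of the field. This can also be deduced from \cite{DSS} and Hochster's formula.

At the end of \cite[Section 4]{DRS}, the authors ask whether the Gorenstein and complete intersection properties agree for these ideals, as they do for $t=2$ \cite{HHZ}. The recursion shows that they do.

\begin{corollary}
For a chordal graph $G$ and $t\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R/J_t(G)$ is Gorenstein;
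\item[(ii)] $J_t(G)$ is a complete intersection.
\end{enumerate}
\end{corollary}

\begin{proof}
Complete intersections are Gorenstein, so assume (i). Put $\nu=\nu_t(G)$, $h=\hgt(J_t(G))$ and $\rho=\reg(R/J_t(G))=(t-1)\nu$. The minimal resolution of a graded Gorenstein quotient of $R$ is self-dual (see \cite[Sections 3.3 and 3.6]{BH}), so the Betti numbers of $R/J_t(G)$ satisfy $\beta_{i,j}=\beta_{h-i,\,h+\rho-j}$. In particular $\beta_{i,i+\rho}=\beta_{h-i,h-i}$, and this vanishes for $i\ne h$ because $J_t(G)$ contains no linear form. On the other hand, induction using \eqref{eq:betti} and \eqref{eq:nu} shows that $(yz^{t-1})^{\nu_t(H)}$ occurs in $B_H$ for every chordal graph $H$. Thus $\beta_{\nu,\nu+\rho}\ne0$, and $h=\nu$.

Let $\{C_1,\dots,C_\nu\}$ be a $t$-induced matching with union $W$. Since $J_t(G)$ is unmixed, each minimal $t$-cover has $\nu$ elements. It meets every $C_i$, so it lies in $W$. As $J_t(G)$ is the intersection of its minimal primes, its minimal generators involve only variables of $W$. They are therefore the pairwise coprime monomials $\x_{C_1},\dots,\x_{C_\nu}$.
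\end{proof}

\end{document}
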